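\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\defi}[1]{\mathrm{def}(#1)}
\newcommand{\PG}{\mathcal{P}(G)}
\newcommand{\tU}[1]{{}^{\top}U(#1)}
\newcommand{\I}{\mathcal{I}}

\title[Nonbipartite Dulmage-Mendelsohn Decomposition]{A Short Proof of the Nonbipartite Dulmage-Mendelsohn Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kita extended the {\em Dulmage-Mendelsohn decomposition} from bipartite graphs to all graphs. The components of the extended decomposition form a {\em poset with a transitive forbidden relation}, whose ideals describe the {\em maximal barriers}. The original proof rests on the theory of the {\em basilica decomposition} and on an analysis of alternating paths and ears. In this paper, we give a short proof, for arbitrary graphs and with the original definitions, that assumes only the Gallai-Edmonds structure theorem. Among the barriers that contain a given vertex and have factor-critical odd components, there is a smallest one. We show that the components, the partial order, and the forbidden relation can all be read from these smallest barriers.
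\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the Dulmage-Mendelsohn decomposition for general graphs. The classical {\em Dulmage-Mendelsohn decomposition}~\cite{dm1958}, or {\em DM decomposition}, arranges the factor-components of a bipartite graph in a poset whose ideals describe the minimum vertex covers. It is one of three classical canonical decompositions in matching theory~\cite{lp}, the others being those of Gallai-Edmonds and Kotzig-Lov\'asz.

Kita~\cite{kita-dm} found the counterpart of this decomposition for arbitrary graphs. The main theorem of that paper states that the generalized DM components form a {\em poset with a transitive forbidden relation}~\cite[Theorem~5.14]{kita-dm}. Its principal application describes the {\em maximal barriers}, that is, the inclusion-wise maximal optimizers in the Berge formula, by ideals of this poset~\cite[Theorem~7.4]{kita-dm}.

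The original proof, which is the only one we know of, has three layers. The first consists of the three structure theorems of the {\em basilica decomposition}~\cite{kita-order, kita-basilica}. The second consists of results on alternating paths and ears in that decomposition~\cite{kita-barrier, kita-tightcut}. The third is a sequence of six lemmas in~\cite{kita-dm} that join and cut alternating paths along chains of DM components. The application also needs Kita's generalization of Lov\'asz's canonical partition theorem~\cite{kita-barrier}.

In this paper, we start from barriers and derive the poset from them. None of the above results is assumed; from the basilica theory we take only the definitions needed to state the theorem. Let $u$ be a vertex that every maximum matching covers. The Gallai-Edmonds decomposition of $G-u$ gives a barrier $B_u$ of $G$, which is the smallest barrier that contains $u$ and has factor-critical odd components. The DM component based at $u$ consists of a part of $B_u$ and some of these odd components. The order is then antisymmetric because a cycle would put an edge between two factor-components into a maximum matching. The forbidden relation is symmetric because it turns out to say that deleting two vertices does not increase the deficiency. An alternating path occurs only once in the whole proof, and no ears are used.

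Several ingredients are due to others. Applying the Gallai-Edmonds theorem to vertex-deleted subgraphs is a device from Lov\'asz's theory of elementary and saturated graphs~\cite[Chapter~5]{lp}, and Kita~\cite{kita-cathedral} related the Gallai-Edmonds partitions of these subgraphs to the basilica order. Barriers with factor-critical odd components were studied by Kir\'aly~\cite{kiraly}. Ordering points by the smallest sets of a family that contain them goes back to Birkhoff~\cite{birkhoff}. For a graph $G$ with a perfect matching, Bauer, Broersma, Morgana, and Schmeichel~\cite{bbms} described the maximal barriers as the maximal independent sets of the {\em $D$-graph}, in which $u$ and $v$ are adjacent if $G-u-v$ has a perfect matching. Lemma~\ref{lem:forbidden} identifies the forbidden relation with this adjacency. Our contribution is the direct passage from these barriers to Kita's components and relations.

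The paper proceeds as follows. Section~\ref{sec:notation} fixes the notation and recalls classical facts. Sections~\ref{sec:basilica} and \ref{sec:tfr} contain the definitions from the basilica decomposition and those concerning posets. In Section~\ref{sec:strong}, we relate barriers to these definitions. In Section~\ref{sec:dm}, we prove the main theorem. In Section~\ref{sec:maximal}, we deduce the characterization of maximal barriers.

\section{Notation} \label{sec:notation}

\subsection{General Definitions}

Throughout, $G$ is a finite graph, and a subgraph is often identified with its vertex set. For $X\subseteq V(G)$, we write $G[X]$, $G-X$, and $G/X$ for the graphs obtained by restricting to $X$, deleting $X$, and contracting $X$ to one vertex. We write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. An edge {\em leaves} $X$ if exactly one of its ends is in $X$.

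\subsection{Matchings}

The {\em deficiency} $\defi{G}$ is the number of vertices that a maximum matching exposes, that is, does not cover. We let $D(G)$ be the set of vertices exposed by at least one maximum matching, and put $A(G):=N(D(G))$. Deleting a vertex $v$ preserves the size of a maximum matching if $v\in D(G)$ and lowers it by one otherwise. Hence,
\begin{equation} \label{eq:def}
\defi{G-v}=
\begin{cases}
\defi{G}-1 & \text{if } v\in D(G),\\
\defi{G}+1 & \text{if } v\notin D(G).
\end{cases}
\end{equation}
A graph $K$ is {\em factor-critical} if $K-v$ has a perfect matching for every $v\in V(K)$.

\subsection{Factor-Components}

An {\em allowed} edge is an edge of some maximum matching. The {\em factor-components} of $G$ are the subgraphs induced by the connected components of the spanning subgraph of allowed edges. A union of factor-components is a {\em separating} set. Thus, a set is separating if and only if no allowed edge leaves it. A factor-component is {\em inconsistent} if it meets $D(G)$.

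\subsection{Barriers and the Gallai-Edmonds Structure Theorem}

Let $q_G(X)$ be the number of odd components of $G-X$, that is, of its connected components of odd order. Let $D_X$ and $C_X$ be the unions of its odd and even components, respectively. The Berge formula~\cite{lp} states that $\defi{G}=\max_X (q_G(X)-|X|)$, and a set $X$ attaining the maximum is a {\em barrier}. Following Kir\'aly~\cite{kiraly}, we call a barrier $X$ {\em strong} if all odd components of $G-X$ are factor-critical.

The next theorem, which contains the nontrivial half of the Berge formula, is the only result that we use without proof.

\begin{theorem}[Gallai and Edmonds; see {\cite[Theorem~3.2.1]{lp}}] \label{thm:ge}
For any graph $G$, the set $A(G)$ is a strong barrier, and $D_{A(G)}=D(G)$.
\end{theorem}

We also record two standard facts.

\begin{fact} \label{fact:root}
Let $X$ be a barrier and $M$ a maximum matching. Each odd component $K$ of $G-X$ has exactly one vertex that $M$ does not match within $K$, called the {\em $M$-root} of $K$. The matching $M$ covers $X$, and the $M$-roots are exactly the exposed vertices and the mates of the vertices of $X$. Consequently, $D(G)\subseteq D_X$, and $X\cup D_X$ is separating.
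\end{fact}

\begin{proof}
By parity, each of the $q_G(X)$ odd components has a vertex that is not matched within it. Such a vertex is exposed or is the mate of a vertex of $X$. There are at most $\defi{G}+|X|=q_G(X)$ vertices of these two kinds, so all the estimates are tight.
\end{proof}

\begin{fact} \label{fact:inconsistent}
Every edge with an end in $D(G)$ is allowed. The union of the inconsistent factor-components is $D(G)\cup A(G)$.
\end{fact}

\begin{proof}
If $xy$ is an edge and a maximum matching exposes $x$, then it has an edge at $y$, which can be exchanged for $xy$. The second claim follows because $D(G)\cup A(G)$ is separating, by Theorem~\ref{thm:ge} and Fact~\ref{fact:root}.
\end{proof}

\section{Definitions from the Basilica Decomposition} \label{sec:basilica}

The following definitions are Kita's~\cite{kita-order, kita-basilica, kita-dm}.

\begin{definition}
Let $H$ be a factor-component. A separating set $Z\supseteq V(H)$ is {\em critical-inducing} for $H$ if $G[Z]/H$ is factor-critical. We let $U^*(H)$ be the union of all such sets, and put $U(H):=U^*(H)\setminus V(H)$.
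\end{definition}

In the notation of~\cite{kita-dm}, the set $U^*(H)$ is the union of the factor-components $I$ with $H\triangleleft I$. We do not need to know that $\triangleleft$ is a partial order.

\begin{definition}
For $u,v\in V(G)\setminus D(G)$, we write $u\sim v$ if $u=v$, or if $u$ and $v$ lie in the same factor-component and $\defi{G-u-v}>\defi{G}$.
\end{definition}

Kita proved that $\sim$ is an equivalence relation; we obtain this again from Lemma~\ref{lem:key}, before making any use of it. The family of equivalence classes is denoted by $\PG$, and its members are simply called {\em classes}. A class is {\em inconsistent} if it lies in an inconsistent factor-component. By Fact~\ref{fact:inconsistent}, the inconsistent classes partition $A(G)$.

\begin{definition}
Let $S$ be a class, and let $H$ be the factor-component containing it. We let $U(S)$ be the union of the connected components $L$ of $G[U(H)]$ with $N(L)\cap V(H)\subseteq S$, and put\footnote{In~\cite{kita-dm}, this formula is printed without the star. The starred form is the one that is used there and that appears in~\cite{kita-barrier}.}
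\[
\tU{S}:=U^*(H)\setminus (S\cup U(S)).
\]
\end{definition}

\section{Poset with Transitive Forbidden Relation} \label{sec:tfr}

\begin{definition}[Kita~\cite{kita-dm}]
A {\em poset with a transitive forbidden relation}, or {\em TFR poset}, is a triple $(P,\preceq,\smile)$ in which $\preceq$ is a partial order on $P$ and $\smile$ is a binary relation on $P$ such that
\begin{enumerate}
\item $x\preceq y$ and $y\smile z$ imply $x\smile z$ (transitivity);
\item no $x$ satisfies $x\smile x$ (nonreflexivity); and
\item $x\smile y$ implies $y\smile x$ (symmetry).
\end{enumerate}
\end{definition}

\begin{definition}
A set $\I\subseteq P$ is an {\em upper ideal} if $x\in \I$ and $x\preceq y$ imply $y\in\I$. It is {\em legitimate} if no $x,y\in\I$ satisfy $x\smile y$. It is {\em spanning} if every $x\in P\setminus\I$ satisfies $x\smile y$ for some $y\in\I$.
\end{definition}

These three terms make sense for any two binary relations, so we may use them before the TFR axioms have been verified.

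\section{Structure of Strong Barriers} \label{sec:strong}

\subsection{Smallest Strong Barrier Containing a Vertex}

We begin with the known fact that $A(G)$ is the smallest strong barrier; see~\cite{kiraly, kita-barrier}.

\begin{lemma} \label{lem:smallest}
If $X$ is a strong barrier, then $D(G)$ is a union of odd components of $G-X$. Hence, $A(G)\subseteq X$.
\end{lemma}

\begin{proof}
Let a maximum matching $M$ expose $x$. By Fact~\ref{fact:root}, $x$ is the $M$-root of an odd component $K$, and so no edge of $M$ leaves $K$. For any $y\in V(K)$, we can replace the edges of $M$ in $K$ by a perfect matching of $K-y$. Therefore, $V(K)\subseteq D(G)$.
\end{proof}

\begin{definition}
For $u\in V(G)\setminus D(G)$, let $B_u:=A(G-u)\cup\{u\}$.
\end{definition}

By Fact~\ref{fact:root}, $B_u$ is defined for every vertex $u$ of every barrier.

\begin{lemma} \label{lem:Bu}
Let $u\in V(G)\setminus D(G)$.
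\begin{enumerate}
\item The set $B_u$ is a strong barrier of $G$, and $D_{B_u}=D(G-u)$.
\item If $X$ is a strong barrier containing $u$, then $B_u\subseteq X$, and $D(G-u)$ is a union of odd components of $G-X$.
\item A vertex $v\neq u$ is in $D(G-u)$ if and only if $\defi{G-u-v}\le\defi{G}$. In particular, every edge joining $u$ to $D(G-u)$ is allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\defi{G-u}=\defi{G}+1$, a set $X$ containing $u$ is a strong barrier of $G$ if and only if $X\setminus\{u\}$ is a strong barrier of $G-u$. The three statements are therefore Theorem~\ref{thm:ge}, Lemma~\ref{lem:smallest}, and \eqref{eq:def}, applied to $G-u$. For the last claim, add the edge $uv$ to a maximum matching of $G-u-v$.
\end{proof}

\subsection{Strong Barriers and Factor-Components}

In Lemmas~\ref{lem:separating}--\ref{lem:top}, let $X$ be a strong barrier, and let $H$ be a factor-component that meets $X$. Put $S:=X\cap V(H)$, and let $T$ be the union of the odd components of $G-X$ that contain an odd number of vertices of $H$. We show that $S$ is a class and that $T=\tU{S}$.

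\begin{lemma} \label{lem:separating}
For any maximum matching $M$, an odd component of $G-X$ lies in $T$ if and only if its $M$-root lies in $H$. Moreover, $M$ matches $S$ into $T$, and $S\cup T$ is a separating set containing $V(H)$.
\end{lemma}

\begin{proof}
The vertices of an odd component other than its $M$-root are paired by edges of $M$, none of which leaves $H$. This proves the first claim. A vertex of $S$ is matched to an $M$-root in $H$, and hence into $T$. An edge of $M$ that leaves $T$ joins an $M$-root in $H$ to $X$, and hence to $S$. As $M$ is arbitrary, $S\cup T$ is separating. It contains $V(H)$ because $S\neq\emptyset$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma} \label{lem:key}
\leavevmode
\begin{enumerate}
\item If $u\in S$, then $\{v: u\sim v\}=S$.
\item If $v\in N(T)\setminus S$, then $B_v\cup D(G-v)$ is disjoint from $H$.
\end{enumerate}
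\end{lemma}

\begin{proof}
We first show that
\begin{equation} \label{eq:key}
\text{if $v\in X$ and $B_v\cup D(G-v)$ meets $H$, then $T\subseteq D(G-v)$.}
\end{equation}
Indeed, $B_v\cup D(G-v)$ is separating by Lemma~\ref{lem:Bu}(i) and Fact~\ref{fact:root}, so it contains $V(H)$. Each odd component in $T$ has a vertex of $H$. That vertex is outside $X\supseteq B_v$, so it is in $D(G-v)$. By Lemma~\ref{lem:Bu}(ii), the whole component is in $D(G-v)$.

For (i), we have $T\subseteq D(G-u)\subseteq D_X$ by \eqref{eq:key} and Lemma~\ref{lem:Bu}(ii). Since $V(H)\subseteq S\cup T$, it follows that $V(H)\setminus D(G-u)=S$. As $S$ is disjoint from $D(G)$, Lemma~\ref{lem:Bu}(iii) gives (i).

For (ii), note that $v\in X$. If (ii) fails, then an edge joining $v$ to $T$ is allowed, by \eqref{eq:key} and Lemma~\ref{lem:Bu}(iii). This is impossible, because that edge leaves the separating set $S\cup T$.
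\end{proof}

Every $u\notin D(G)$ lies in a strong barrier, namely $B_u$, and hence in a set $S$ of the above form. Lemma~\ref{lem:key}(i) therefore shows that $\sim$ is an equivalence relation and that these sets are its classes.

\begin{lemma} \label{lem:top}
We have $T=\tU{S}$.
\end{lemma}

\begin{proof}
Let $M$ be a maximum matching.

First, we show that $S\cup T$ is critical-inducing for $H$, so that $T\subseteq U^*(H)$. This is the usual argument for contractions of factor-critical graphs; compare~\cite[Section~4]{kita-basilica}. By Lemma~\ref{lem:separating}, the set $T\setminus V(H)$ is separating and contains no $M$-root, so a subset $M_0$ of $M$ matches it perfectly. It remains to find a perfect matching of $(G[S\cup T]/H)-v$ for each $v\in T\setminus V(H)$. Let $K$ be the odd component containing $v$, and let $r\in V(H)$ be its $M$-root. The symmetric difference of $M\cap E(K)$ and a perfect matching of $K-v$ contains an alternating path from $v$ to $r$ that starts with an edge of $M$. Let $P$ be the part of this path up to its first vertex in $H$. The last edge of $P$ leaves $H$, so it is not in $M$. Thus, $M_0\mathbin{\triangle}E(P)$ is the required matching.

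Second, we show that $N(T)\cap U(H)=\emptyset$. Suppose that $v$ is in both sets. Take a critical-inducing set $Z$ for $H$ that contains $v$, and put $Y:=Z\setminus V(H)$. A perfect matching of $(G[Z]/H)-v$ consists of an edge $hw$, with $h\in V(H)$ and $w\in Y\setminus\{v\}$, and a perfect matching $M_1$ of $G[Y]-v-w$. Since $Y$ is separating, replacing the edges of $M$ in $Y$ by $M_1$ gives a matching of $G-v-w$ that exposes at most $\defi{G}$ vertices. By Lemma~\ref{lem:Bu}(iii), $w\in D(G-v)$. Its neighbor $h$ is then in $B_v\cup D(G-v)$, contrary to Lemma~\ref{lem:key}(ii).

Now let $L$ be a connected component of $G[U(H)]$. By the second step, either $L\subseteq T$, or $L$ is disjoint from $T$ and has no neighbor in $T$. In the latter case, $N(L)\cap V(H)\subseteq S$. In the former case, $L$ lies in an odd component $K\subseteq T$, and $L\neq K$ because $K$ meets $H$. Hence, $K$ contains a vertex of $N(L)$. This vertex is in $U^*(H)$ by the first step, and it is not in $U(H)$ because $L$ is a component; so it is in $V(H)\setminus S$. We conclude that $U(S)=U(H)\setminus T$. Therefore,
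\[
\tU{S}=(V(H)\setminus S)\cup(U(H)\cap T)=U^*(H)\cap T=T. \qedhere
\]
\end{proof}

The next proposition collects what we need from these lemmas. Its first sentence and statement (i) were originally obtained in~\cite{kita-barrier} from the basilica theory.

\begin{proposition} \label{prop:class}
Every strong barrier is a union of classes. For each class $S$, the following hold:
\begin{enumerate}
\item for every strong barrier $X\supseteq S$, the set $\tU{S}$ is a union of odd components of $G-X$;
\item every maximum matching matches $S$ into $\tU{S}$;
\item every class that meets $\tU{S}$ is contained in $\tU{S}$; and
\item if $v\in N(\tU{S})\setminus S$, then $B_v\cap S=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:key}(i). In particular, $S\subseteq B_u$ for $u\in S$, so some strong barrier contains $S$. Apply the three lemmas to any such barrier and to the factor-component containing $S$. Lemma~\ref{lem:top} gives (i), and then Lemmas~\ref{lem:separating} and \ref{lem:key}(ii) give (ii) and (iv). A class that meets $\tU{S}$ is disjoint from $S$. It lies in one factor-component, and hence in the separating set $S\cup\tU{S}$. This gives (iii).
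\end{proof}

\section{Dulmage-Mendelsohn Decomposition for General Graphs} \label{sec:dm}

The {\em DM component} with {\em base} $S\in\PG$ is the graph $G[S\cup\tU{S}]$ labeled by $S$. DM components correspond bijectively to their bases, so we state Kita's relations on $\PG$.

\begin{definition}[Kita~\cite{kita-dm}]
For $S,S'\in\PG$, we write
\begin{enumerate}
\item $S\preceq^\circ S'$ if $S=S'$ or $N(\tU{S})\cap S'\neq\emptyset$;
\item $S\preceq S'$ if there is a sequence of classes $S=S_1\preceq^\circ\cdots\preceq^\circ S_k=S'$; and
\item $S\smile S'$ if $S'\subseteq\tU{R}$ for some class $R$ with $S\preceq R$.
\end{enumerate}
A set of classes is {\em normalized} if it contains all inconsistent classes, that is, if its union contains $A(G)$.
\end{definition}

\begin{remark}
By convention, \cite{kita-dm} also counts each factor-component contained in $D(G)$ as an inconsistent DM component with an empty base. By Fact~\ref{fact:inconsistent}, this is a connected component of $G$, so it is comparable with no other DM component. It is also in no forbidden pair: the inclusion in (iii) is meant for nonempty bases, as \cite[Lemma~5.5]{kita-dm} shows. Such isolated elements do not affect the TFR axioms. They belong to every normalized set and contribute no vertex to its union. Theorems~\ref{thm:main} and \ref{thm:maximal} are thus unchanged by their addition, and we omit them.
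\end{remark}

We first see how the two relations act on a strong barrier. This already proves that $\preceq$ is a partial order.

\begin{lemma} \label{lem:closed}
Let $X$ be a strong barrier, and let $S\subseteq X$ be a class. If $S\preceq S'$, then $S'\subseteq X$. If $S\smile S'$, then $S'\subseteq D_X$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:class}(i), every class $R\subseteq X$ satisfies $N(\tU{R})\subseteq X$ and $\tU{R}\subseteq D_X$. As $X$ is a union of classes, the first inclusion gives the first claim. The second inclusion then gives the second claim.
\end{proof}

\begin{theorem}[Kita~\cite{kita-dm}] \label{thm:order}
For any graph $G$, the relation $\preceq$ is a partial order on $\PG$.
\end{theorem}

\begin{proof}
Only antisymmetry needs a proof. If it fails, then there are distinct classes $S$ and $S'$ with $S\preceq^\circ S'\preceq S$. Take $v\in N(\tU{S})\cap S'$. The strong barrier $B_v$ contains $S'$, so it contains $S$ by Lemma~\ref{lem:closed}. This contradicts Proposition~\ref{prop:class}(iv).
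\end{proof}

We turn to $\smile$. Lemma~\ref{lem:ideal} describes all strong barriers, and Lemma~\ref{lem:forbidden} applies this description to $B_u$.

\begin{lemma} \label{lem:ideal}
A set $X\subseteq V(G)$ is a strong barrier if and only if $X=\bigcup\I$ for a legitimate normalized upper ideal $\I\subseteq\PG$. In this case,
\begin{equation} \label{eq:DX}
D_X=D(G)\cup\bigcup_{S\in\I}\tU{S}.
\end{equation}
\end{lemma}

\begin{proof}
A strong barrier is a union of classes. These classes form a legitimate upper ideal by Lemma~\ref{lem:closed}, which is normalized by Lemma~\ref{lem:smallest}.

Conversely, let $\I$ be such an ideal, let $X=\bigcup\I$, and let $M$ be a maximum matching. Let $\mathcal{K}$ be the set of all connected components of $G[D(G)]$ and of the graphs $G[\tU{S}]$ with $S\in\I$. Each $K\in\mathcal{K}$ is an odd component for some strong barrier, namely $A(G)$, or $B_u$ with $u\in S$. Hence, $K$ is factor-critical, exactly one of its vertices is not matched within it, and every vertex of $N(K)$ belongs to a class. We have $N(K)\subseteq X$ because $\I$ is a normalized upper ideal. Also, $X$ is disjoint from $D(G)$, and it is disjoint from $\tU{S}$ for each $S\in\I$ by legitimacy and Proposition~\ref{prop:class}(iii). Thus, each $K\in\mathcal{K}$ is an odd component of $G-X$.

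Consider the $\defi{G}$ exposed vertices and the $|X|$ mates of the vertices of $X$. By the definition of $D(G)$ and Proposition~\ref{prop:class}(ii), each of them lies in a member of $\mathcal{K}$, and it is not matched within that member. Therefore,
\[
\defi{G}+|X|\le|\mathcal{K}|\le q_G(X)\le\defi{G}+|X|.
\]
So $X$ is a barrier, and $\mathcal{K}$ is the set of all odd components of $G-X$. It follows that $X$ is strong and that \eqref{eq:DX} holds.
\end{proof}

\begin{lemma} \label{lem:forbidden}
Let $S,S'\in\PG$, $u\in S$, and $v\in S'$. Then, $S\smile S'$ if and only if $u\neq v$ and $\defi{G-u-v}\le\defi{G}$.
\end{lemma}

\begin{proof}
Let $\I$ consist of the classes $R$ with $S\preceq R$ or $R\subseteq A(G)$. This set is normalized, and it is an upper ideal by Lemma~\ref{lem:closed} applied to $A(G)$. By Lemmas~\ref{lem:smallest} and \ref{lem:closed}, $\bigcup\I\subseteq B_u$; so $\I$ is legitimate, again by Lemma~\ref{lem:closed}. Lemma~\ref{lem:ideal} now shows that $\bigcup\I$ is a strong barrier. As it contains $u$, it equals $B_u$ by Lemma~\ref{lem:Bu}(ii).

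For $R\subseteq A(G)$, Proposition~\ref{prop:class}(i) gives $\tU{R}\subseteq D(G)$. Thus, \eqref{eq:DX} becomes
\[
D(G-u)=D(G)\cup\bigcup_{R:\,S\preceq R}\tU{R}.
\]
Since $v\notin D(G)$, this identity and Proposition~\ref{prop:class}(iii) show that $v\in D(G-u)$ if and only if $S\smile S'$. Lemma~\ref{lem:Bu}(iii) completes the proof.
\end{proof}

The main theorem now follows from Theorem~\ref{thm:order} and Lemma~\ref{lem:forbidden}.

\begin{theorem}[{Kita~\cite[Theorem~5.14]{kita-dm}}] \label{thm:main}
For any graph $G$, the DM components form a TFR poset under $\preceq$ and $\smile$. That is, $(\PG,\preceq,\smile)$ is a TFR poset.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:order}, $\preceq$ is a partial order. The transitivity condition for $\smile$ follows from its definition and the transitivity of $\preceq$. The condition in Lemma~\ref{lem:forbidden} fails for $u=v$ and is symmetric in $u$ and $v$. Hence, $\smile$ is nonreflexive and symmetric.
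\end{proof}

\section{Canonical Characterization of Maximal Barriers} \label{sec:maximal}

A barrier $X$ is {\em maximal} if no barrier properly contains it. It is {\em odd-maximal} if there is no nonempty $Y\subseteq D_X$ for which $X\cup Y$ is a barrier. The next proposition is classical~\cite{lp, kiraly}; we include a proof for completeness.

\begin{proposition} \label{prop:maximal}
A barrier $X$ is odd-maximal if and only if it is strong. It is maximal if and only if it is strong and $C_X=\emptyset$.
\end{proposition}

\begin{proof}
For $Y\subseteq V(G)\setminus X$, we have
\[
q_G(X\cup Y)-|X\cup Y|=-|X|+\sum_K\bigl(q_K(Y\cap V(K))-|Y\cap V(K)|\bigr),
\]
where $K$ ranges over the connected components of $G-X$. The maximum over $Y$ is $\defi{G}$, because $X$ is a barrier. Hence, $X\cup Y$ is a barrier if and only if $Y\cap V(K)$ is a barrier of $K$ for every $K$. Since factor-critical graphs have odd order, it suffices to show that a connected graph $K$ has no nonempty barrier if and only if it is factor-critical. By Fact~\ref{fact:root} and Lemma~\ref{lem:Bu}(i), $K$ has no nonempty barrier if and only if $D(K)=V(K)$. By Theorem~\ref{thm:ge}, this holds if and only if $K$ is factor-critical.
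\end{proof}

Lemma~\ref{lem:ideal} is therefore Kita's characterization of the odd-maximal barriers~\cite[Lemma~7.3]{kita-dm}. It remains to single out the maximal ones.

\begin{theorem}[{Kita~\cite[Theorem~7.4]{kita-dm}}] \label{thm:maximal}
For any graph $G$, the maximal barriers are exactly the sets $\bigcup\I$, where $\I$ is a spanning legitimate normalized upper ideal of $(\PG,\preceq,\smile)$.
\end{theorem}

\begin{proof}
Let $\I$ be a legitimate normalized upper ideal, and let $X=\bigcup\I$. By Lemma~\ref{lem:ideal} and Proposition~\ref{prop:maximal}, it suffices to show that $\I$ is spanning if and only if $C_X=\emptyset$. If a class $S'$ satisfies $S\smile S'$ for some $S\in\I$, then $S'\subseteq D_X$ by Lemma~\ref{lem:closed}. The converse holds by \eqref{eq:DX} and Proposition~\ref{prop:class}(iii). As $\smile$ is symmetric, $\I$ is thus spanning if and only if every class lies in $X$ or in $D_X$. Each class lies in exactly one of $X$, $D_X$, and $C_X$, because $X$ is a union of classes and $X\cup D_X$ is separating. Moreover, the classes cover $C_X$, because $D(G)\subseteq D_X$. The condition is therefore equivalent to $C_X=\emptyset$.
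\end{proof}

\end{document}
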